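\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\lsb}[1]{(\!(#1)\!)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\perf}{\mathrm{perf}}
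\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tate}{Tate}

\begin{document}

\title{A convergent Riemann-Roch formula for the free loop space at heights greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando and Morava identified the fixed-point formula for the free loop space, formally, with the Riemann-Roch formula for the quotient of a formal group by a free cyclic subgroup, and they represented the $p$-torsion of this quotient. We show that in characteristic $p$, at every height $n\geq 2$, their infinite product and the associated genus converge, provided that a product of $p^{m}$ factors is replaced by its $p^{m}$th root. The limit is the genus of a formal group law whose perfection represents the whole quotient. The construction works for $r$-fold loop spaces exactly when $r<n$. For Morava $K$-theory it yields Ando's $E_{n}$-genus modulo $I_{n-r}$. By tilting we also obtain a convergent formula in characteristic zero.
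\end{abstract}

\maketitle

\begin{quote}
\emph{I rarely end up where I was intending to go, but often I end up somewhere that I needed to be.}

\hfill ---Dirk Gently \cite{Adams}
\end{quote}

\section{Introduction}

Let $X$ be a closed almost complex manifold of complex dimension $d$. The circle $\T$ rotates the free loop space $\cL X$, and the points it fixes are the constant loops. Witten's idea \cite{Atiyah,Witten} was to obtain invariants of $X$ by applying the fixed-point formula to this action. In a complex-oriented theory with group law $F$, the genus of $\cL X$ ought to be
\begin{equation}\label{eq:formal}
 p^{X}_{F}\Bigl[\,\prod_{j=1}^{d}\prod_{k\neq 0}\frac{1}{x_{j}+_{F}[k]q}\Bigr],
\end{equation}
where the $x_{j}$ are the Chern roots of $X$, $q$ is the Euler class of the standard character, and $p_{F}^{X}$ is the umkehr map to a point. For the additive and multiplicative laws the product can be normalized so that it converges, and it leads to the $\hat A$-genus and the Witten genus.

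Ando and Morava \cite{AM} obtained two results for general $F$. First, \eqref{eq:formal} agrees, as a formal expression, with the Riemann-Roch formula for the quotient $F/(q)$. Second, although this quotient is not a formal group, its $p$-torsion is modelled by a $p$-divisible group $\Tate(F)[p^{\infty}]$, the universal extension of $\Qp/\Zp$ by $F[p^{\infty}]$. Stapleton \cite{Stapleton} carried the second construction over to tori of any rank and based a character theory on it, and Kitchloo and Morava \cite{KM} developed the Thom prospectra of \cite{AM}. To our knowledge the first result has remained formal for laws of height at least two, and only the torsion of the quotient has been represented in this setting. The difficulty is that $[p^{m}]q$ tends to $0$, so the zeros of the product accumulate at the origin.

In characteristic $p$ they accumulate so quickly that the difficulty can be turned to advantage. Approximate $\cL X$ by the manifold $X^{p^{m}}$ of maps from the $p^{m}$th roots of unity to $X$. Its equivariant genus $g_{m}(X)$ is given by \eqref{eq:formal}, with $k$ running over the nonzero residues modulo $p^{m}$. Our first result (Theorem \ref{th:RR}) is that, if $F$ is a law of height at least two over any $\Fp$-algebra, then the limits
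\[
 \Theta(x)=\lim_{m\to\infty}\Bigl(\prod_{k \bmod p^{m}}(x+_{F}[k]q)\Bigr)^{1/p^{m}},
 \qquad
 \phi(X)=\lim_{m\to\infty}g_{m}(X)^{1/p^{m}}
\]
exist as series with fractional exponents. There is a unique formal group law $G$ such that
\[
 \Theta(x+_{F}y)=\Theta(x)+_{G}\Theta(y),
\]
and $\phi(X)$ is the $G$-genus of $X$. The formal identity of \cite{AM} thus becomes an equality of well-defined genera. The theorem holds for the $r$-fold loop space whenever the height exceeds $r$, and this bound is sharp (Proposition \ref{pr:sharp}).

Our second result is that $G$ represents the whole quotient. Over an algebraically closed nonarchimedean field, $\Theta$ is onto and its kernel is the closure of the subgroup generated by $q$ (Theorem \ref{th:points}). When $F$ has finite height over a field, every periodic function is a function of $\Theta$, so the perfection of $G$ is the quotient of the perfection of $F$ (Theorem \ref{th:periodic}). For the Honda law of height $n$, the law $G$ is a specialization of Ando's lift of $F$, and it has a universal property (Theorem \ref{th:universal}). This gives a precise correspondence
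\[
 \text{the $K(n)$-genus of }\cL^{r}X
 \quad\longleftrightarrow\quad
 \text{Ando's $E_{n}$-genus of $X$ modulo }(p,v_{1},\dots,v_{n-r-1}).
\]
In particular the $(n-1)$-fold loop space sees all of Ando's genus modulo $p$. Our third result (Theorem \ref{th:char0}) treats lifts of the Honda law to characteristic zero, such as specializations of the law of $E_{n}$. There the truncations of \eqref{eq:formal} converge after they are raised to suitable powers of $p$.

At each finite level we use only classical material: Lubin's quotients \cite{Lubin}, the power operations of tom Dieck and Quillen \cite{tomDieck,Quillen}, and the relation between them established in \cite{Ando,AHS}; see \cite{Li} for a recent account. Hahn \cite{Hahn} has used a reduced cyclic power operation to compare adjacent heights. Our passage to the limit is modelled on tilting \cite{Scholze}, and the use of traces in \S\ref{sec:periodic} on Tate's method \cite{Tate}.

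The closest work on the geometric side is that of Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{BMRSSWZ}, who prove a characteristic $p$ analogue of the two-tower isomorphism (cf.\ \cite{SW}). In coheight one it describes a tower over a stratum of Lubin-Tate space by exact sequences $0\to\cO\to\cO(1/n)\to\cO(1/(n-1))\to 0$ on the Fargues-Fontaine curve. The bijection in Theorem \ref{th:universal}(2) is a form of their isomorphism on geometric points. We do not claim as new either that bijection or the abstract existence of the quotient at those points. Our contribution is the convergent product which realizes the quotient, over the whole base and for any law of sufficient height, together with the convergence and identification of the loop space genus. The proofs do not use \cite{BMRSSWZ}.

\subsection{Perfect power series}

Fix a prime $p$ and an integer $r\geq 1$. Let $\Lambda=\Z^{r}$ be the character group of $\T^{r}$, with basis $e_{1},\dots,e_{r}$. Write $q=(q_{1},\dots,q_{r})$, and for $a\in\Lambda$ put
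\[
 [a]q=[a_{1}](q_{1})+_{F}\dots+_{F}[a_{r}](q_{r}).
\]
Powers and integer multiples of the tuple $q$ are taken componentwise. (For $r=1$ our $q$ is the $\hat q$ of \cite{AM}.)

If $E$ is an $\Fp$-algebra, let $E_{\perf}$ be its colimit along Frobenius. Let $E\{z_{1},\dots,z_{s}\}$ be the ring of series $\sum c_{i}z^{i}$, with $c_{i}\in E_{\perf}$ and $i\in\Z[1/p]_{\geq0}^{s}$, which have finitely many terms below any given total degree. It is a perfect ring. We set
\[
 B=E\{q\},\qquad B\{x\}=E\{q,x\}\supset B\psb{x},
\]
and similarly with more variables. We write $\ord f$ for the least total degree occurring in $f$, and $\ini f$ for the part of $f$ of that degree. We write $\nu(f)\leq\ord f$ for the infimum of the degrees in $q$ alone. The rings are complete for both $\ord$ and $\nu$, and extracting a $p$th root divides both by $p$. Substituting series of positive order for the variables is a ring homomorphism, continuous for $\ord$; in particular it commutes with $p$th roots.

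By a \emph{valued field} $C$ we mean an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, with integers $\cO_{C}$ and maximal ideal $\fm_{C}$. For a group law $H$ over $\cO_{C}$ we write $H(C)$ for $(\fm_{C},+_{H})$. Note that $|x-_{H}y|=|x-y|$. A \emph{point} of $B$ consists of a valued field $C$ of characteristic $p$, a homomorphism $E\to\cO_{C}$, and a tuple $q\in\fm_{C}^{r}$. At such a point any $f\in B\{x\}$ can be evaluated on $x\in\fm_{C}$, and
\begin{equation}\label{eq:eval}
 |f(x)|\leq\|q\|^{\nu(f)},\qquad \|q\|=\max_{i}|q_{i}|.
\end{equation}

\section{The umkehr homomorphism for lattice loops}

In this section $F$ is a formal group law over an arbitrary commutative ring $E$. It is classified by a map $MU_{*}\to E$, which sends $[X]$ to the $F$-genus $p_{F}^{X}(1)$. Here $p^{X}_{F}\colon MU^{*}(X)\otimes_{MU_{*}}E\to E$ is the umkehr map. Manifolds are closed, even-dimensional and stably almost complex.

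\subsection{Lattice loops}

Let $A_{m}\subset\T^{r}$ be the subgroup of elements killed by $p^{m}$. Its character group is $\Lambda/p^{m}\Lambda$. The $r$-fold loop space $\cL^{r}X=C^{\infty}(\T^{r},X)$ restricts $A_{m}$-equivariantly to the closed manifold
\[
 \cL_{m}X=\Map(A_{m},X)\cong X^{p^{rm}}.
\]
The fixed set of $\cL_m X$ is $X$, with normal bundle $\bigoplus_{a\neq0}TX\otimes\C(a)$, where $\C(a)$ runs over the nontrivial characters of $A_{m}$. By \cite{Landweber},
\[
 MU^{*}(BA_{m})=MU^{*}\psb{q}/([p^{m}](q_{1}),\dots,[p^{m}](q_{r})).
\]
Let $J_{m}\subset E\psb{q}$ be the ideal generated by the series $[p^{m}](q_{i})$.

\begin{Definition}
The \emph{lattice genus} $g_{m}(X)\in E\psb{q}/J_{m}$ is the image of the class in $MU^{*}(BA_{m})$ of the Borel construction on $\cL_{m}X$. If $S_{m}\subset\Lambda$ is a set of representatives for $\Lambda/p^{m}\Lambda$, we put
\[
 P_{m}(x)=P_{m}(x;q)=\prod_{a\in S_{m}}(x+_{F}[a]q)\in E\psb{q,x}.
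\]
\end{Definition}

Modulo $J_{m}$ the series $P_{m}$ is independent of $S_{m}$. We use the symbol $g_{m}(X)$ also for any lift to $E\psb{q}$.

\subsection{Power operations}

The class of $\cL_{m}X$ is the value on $[X]$ of tom Dieck's operation
\[
 \cP_{m}\colon MU^{2i}(Y)\to MU^{2ip^{rm}}(BA_{m}\times Y)
\]
associated to the regular action of $A_{m}$. We need the following standard facts \cite{tomDieck,Quillen,BMMS}.
\begin{enumerate}
\item[(a)] $\cP_{m}$ is natural and multiplicative, and $\cP_{m}(1)=1$.
\item[(b)] $\cP_{m}(u+v)-\cP_{m}(u)-\cP_{m}(v)$ is a sum of transfers from proper subgroups of $A_{m}$.
\item[(c)] For a line bundle $L$ one has $\cP_{m}(e(L))=e(L\otimes\C[A_{m}])$.
\item[(d)] If $\chi$ is a character of order $p$, the transfer of $1$ from $\ker\chi$ is $\langle p\rangle(e(\chi))$, where $\langle p\rangle(t)=[p](t)/t$.
\end{enumerate}
For $m\geq1$, let $J'_{m}\subset E\psb{q}$ be generated by $J_{m}$ and the series $\langle p\rangle([p^{m-1}a]q)$ with $a\notin p\Lambda$. Write the universal group law as $\sum c_{ij}x^{i}y^{j}$, with $c_{ij}\in MU_{*}$.

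\begin{Proposition}\label{pr:finite}
\textup{(1)} Modulo $J_{m}$ we have $g_{m+1}(X)\equiv g_{m}(X)^{p^{r}}$ and $P_{m+1}\equiv P_{m}^{p^{r}}$.

\textup{(2)} For $m\geq 1$, the lattice genus is a ring homomorphism $MU_{*}\to E\psb{q}/J'_{m}$, and
\begin{equation}\label{eq:finite}
 P_{m}(x+_{F}y)\equiv\sum_{i,j}g_{m}(c_{ij})P_{m}(x)^{i}P_{m}(y)^{j}\pmod{J'_{m}}.
\end{equation}
\end{Proposition}

\begin{proof}
As an $A_{m}$-set, $A_{m+1}$ consists of $p^{r}$ free orbits. Hence $\cL_{m+1}X\cong(\cL_{m}X)^{p^{r}}$ as $A_{m}$-manifolds. Likewise $S_{m+1}$ meets each class modulo $p^{m}\Lambda$ exactly $p^{r}$ times. This proves (1).

For (2), take $Y=\CP^{N}\times\CP^{N}$. Every proper subgroup of $A_{m}$ lies in the kernel of a character $p^{m-1}a$ of order $p$. Restriction from $BA_{m}\times Y$ to such a subgroup is onto in cobordism, since characters extend. By Frobenius reciprocity and (d), the transfers in (b) therefore vanish modulo $J'_{m}$. So $\cP_{m}$ induces a ring homomorphism
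\[
 MU^{*}(Y)\to (E\psb{q}/J'_{m})[x,y]/(x^{N+1},y^{N+1}),
\]
which is $g_{m}$ on coefficients. Apply it to the equation $e(L_{1}\otimes L_{2})=\sum c_{ij}e(L_{1})^{i}e(L_{2})^{j}$, use (c), and let $N$ grow.
\end{proof}

\subsection{The fixed-point formula}

Suppose we map $E\psb{q}/J'_{m}$ to a ring in which $[a]q$ is a unit for all $a\notin p^{m}\Lambda$. By \eqref{eq:finite}, $P_{m}$ becomes an isomorphism from $F$ to the law classified by $g_{m}$. For almost complex $X$, the Riemann-Roch formula \cite[\S2.5]{AM} then gives
\begin{equation}\label{eq:truncated}
 g_{m}(X)=p_{F}^{X}\Bigl[\,\prod_{j=1}^{d}\frac{x_{j}}{P_{m}(x_{j})}\Bigr]
 =p_{F}^{X}\Bigl[\,\prod_{j=1}^{d}\ \prod_{0\neq a\in\Lambda/p^{m}\Lambda}\frac{1}{x_{j}+_{F}[a]q}\Bigr].
\end{equation}
This is the fixed-point formula for $\cL_{m}X$. For $r=1$ and $p$ odd, it is \eqref{eq:formal} cut off at $|k|<p^{m}/2$. The advantage of $g_{m}(X)$ over the right side is that it has no denominators, so it can be reduced modulo $p$.

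\section{Application to the free loop space}

From now on $E$ is an $\Fp$-algebra. Except in \S\ref{sec:sharp}, we assume that $F$ has height at least $n$, in the sense that $x^{p^{n}}$ divides $[p](x)$, and that $n>r$.

\subsection{The renormalized product}

\begin{Theorem}\label{th:RR}
\textup{(1)} The limits
\[
 \Theta(x)=\Theta(x;q)=\lim_{m}P_{m}(x)^{1/p^{rm}}\in B\{x\},\qquad
 \phi(X)=\lim_{m}g_{m}(X)^{1/p^{rm}}\in B
\]
exist, and are independent of the choices of representatives and lifts. For $m\geq0$,
\begin{equation}\label{eq:error}
 \nu\bigl(\Theta-P_{m}^{1/p^{rm}}\bigr)\geq p^{(n-r)m-r},\qquad
 \nu\bigl(\phi(X)-g_{m}(X)^{1/p^{rm}}\bigr)\geq p^{(n-r)m-r}.
\end{equation}

\textup{(2)} There is a unique series $G\in B\psb{u,v}$ such that
\begin{equation}\label{eq:hom}
 \Theta(x+_{F}y)=G(\Theta(x),\Theta(y)).
\end{equation}
It is a formal group law, and for every manifold $X$,
\[
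 \phi(X)=p^{X}_{G}(1).
\]

\textup{(3)} For $a\in\Lambda$ we have $\Theta([a]q)=0$ and $\Theta(x+_{F}[a]q)=\Theta(x)$. Moreover
\begin{equation}\label{eq:dist}
 \Theta(x;q)^{p^{rm}}=\prod_{a\in S_{m}}\Theta(x+_{F}[a]q;\,[p^{m}]q).
\end{equation}
\end{Theorem}

We call $\phi(X)$ the \emph{$F$-genus of $\cL^{r}X$}.

\begin{proof}
Every element of $J_{m}$ has $\nu\geq p^{nm}$. Let $b_{m}$ be either $P_{m}$ or $g_{m}(X)$. Proposition \ref{pr:finite}(1) gives
\[
 \nu\bigl(b_{m+1}^{1/p^{r(m+1)}}-b_{m}^{1/p^{rm}}\bigr)
 =p^{-r(m+1)}\nu\bigl(b_{m+1}-b_{m}^{p^{r}}\bigr)\geq p^{(n-r)m-r}.
\]
Since $n>r$, the right side increases to infinity. This proves convergence and \eqref{eq:error}. A different choice changes $b_{m}^{1/p^{rm}}$ by a term with $\nu\geq p^{(n-r)m}$, and so does not change the limit.

The series $\langle p\rangle(t)$ is divisible by $t^{p^{n}-1}$. Hence every element of $J'_{m}$ has $\nu\geq N_{m}=(p^{n}-1)p^{n(m-1)}$, and $N_{m}/p^{rm}\to\infty$. Extraction of $p^{rm}$th roots is a ring homomorphism. So by Proposition \ref{pr:finite}(2), the map $X\mapsto g_{m}(X)^{1/p^{rm}}$ is a ring homomorphism up to errors with $\nu\geq N_{m}/p^{rm}$. It follows that $\phi\colon MU_{*}\to B$ is a ring homomorphism. It classifies the law
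\[
 G(u,v)=\sum\phi(c_{ij})u^{i}v^{j},
\]
whose genus is $\phi$ by definition.

Now take the $p^{rm}$th root of \eqref{eq:finite}. Each factor of $P_{m}$ has order at least $1$, so $P_{m}^{1/p^{rm}}$ and $\Theta$ have order at least $1$, and all the sums converge. The estimates \eqref{eq:error} are uniform in $i$ and $j$. We may therefore pass to the limit, and we obtain \eqref{eq:hom}.

The case $m=0$ of \eqref{eq:error} says that
\begin{equation}\label{eq:near}
 \nu(\Theta-x)\geq p^{-r},\qquad \nu(G-F)\geq p^{-r}.
\end{equation}
For $0\neq f\in B\psb{u,v}$ it follows that $\nu\bigl(f(\Theta(x),\Theta(y))-f(x,y)\bigr)\geq\nu(f)+p^{-r}$. Thus substitution of $\Theta$ is injective, and $G$ is unique.

For (3), choose every $S_{m}$ to contain $-a$. Then $P_{m}([a]q)=0$ for all $m$, so $\Theta([a]q)=0$, and periodicity follows from \eqref{eq:hom}. Finally, taking $S_{m+j}=S_{m}+p^{m}S_{j}$ gives
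\[
 P_{m+j}(x;q)=\prod_{a\in S_{m}}P_{j}(x+_{F}[a]q;[p^{m}]q).
\]
Take $p^{rj}$th roots and let $j\to\infty$ to get \eqref{eq:dist}.
\end{proof}

\subsection{The range of convergence}\label{sec:sharp}

Nilpotent elements vanish in $E_{\perf}$. Up to these, the hypothesis on the height is necessary.

\begin{Proposition}\label{pr:sharp}
Let $F$ be any group law over an $\Fp$-algebra $E$. Suppose that some coefficient of $[p](x)$ in degree at most $p^{r}$ is not nilpotent. Then the sets $S_{m}$ can be chosen so that $P_{m}^{1/p^{rm}}$ diverges in $B\{x\}$, even in the topology defined by $\ord$.
\end{Proposition}

\begin{proof}
There is a map from $E$ to a field $k$ over which $F$ has height $h\leq r$. Choose a valued field $C\supset k\lsb{t}$, and evaluate at $x=t$ and $q_{i}=t^{2}$. Every factor of $P_{m}$ then has absolute value $|t|$. Take $S_{m}$ to contain $0$, and let $P'_{m}$ be the product obtained by using $p^{m}e_{1}$ in place of $0$. Then $|P'_{m}-P_{m}|=|t|^{p^{rm}-1}|t|^{2p^{hm}}$, so
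\[
 \bigl|P_{m}'^{\,1/p^{rm}}-P_{m}^{1/p^{rm}}\bigr|\geq|t|^{3}.
\]
The two sequences cannot have a common limit. Hence one of them diverges, or else the sequence which alternates between them does.
\end{proof}

\begin{Remark}
In \cite[\S3.2]{AM} the product is normalized by dividing by its linear coefficient. For $r=1$ and $F$ of finite height $h$ over a field $k$, that normalization diverges in $k\lsb{q}\psb{x}$. Indeed, if $0\in S_{m}$, then
\[
 P_{m}(x)/P_{m}'(0)=x\prod_{a\neq0}\bigl(1+xw_{a}(x)/[a]q\bigr)
\]
with each $w_{a}$ a unit of $k\psb{q,x}$; here the prime denotes the derivative. Exactly $p-1$ of the series $[a]q$ have the largest order, which is $p^{h(m-1)}$. So the coefficient of $x^{p}$ has a pole of order $(p-1)p^{h(m-1)}$.
\end{Remark}

\begin{Example}
For the additive law and $r=1$, we have $P_{m}=(x^{p}-q^{p-1}x)^{p^{m-1}}$ when $m\geq1$. Hence
\[
 \Theta(x)=x-q^{(p-1)/p}x^{1/p}.
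\]
This is the characteristic $p$ counterpart of the product for the sine. The law $G$ is again additive.
\end{Example}

\section{The structure of $F/(q)$}

\subsection{Points of the quotient}

At a point of $B$ with values in $C$, the group $F(C)$ is a topological $\Zp$-module. The closure of the subgroup generated by the $q_{i}$ is the compact group
\[
 L=\{[a]q: a\in\Zp^{r}\}.
\]

\begin{Theorem}\label{th:points}
At every point of $B$ the sequence
\[
 0\to L\to F(C)\xrightarrow{\ \Theta\ }G(C)\to0
\]
is exact.
\end{Theorem}

\begin{proof}
By \eqref{eq:eval} and \eqref{eq:error}, the functions $P_{m}^{1/p^{rm}}$ converge uniformly to $\Theta$ on $\fm_{C}$. Say that the errors are at most $\epsilon_{m}$, where $\epsilon_{m}$ decreases to $0$. Thus $\Theta$ is continuous. By Theorem \ref{th:RR} it is a homomorphism which vanishes on $L$. Each factor of $P_{m}(x)$ has absolute value at least the distance from $x$ to $L$, so
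\begin{equation}\label{eq:distance}
 |\Theta(x)|\geq\operatorname{dist}(x,L).
\end{equation}
Hence the kernel is $L$.

Let $y\in\fm_{C}$. The series $P_{m}(x)-y^{p^{rm}}$ has Weierstrass degree $p^{rm}$, so it has a zero $x_{m}\in\fm_{C}$. Then $|\Theta(x_{m})-y|\leq\epsilon_{m}$, and so $|\Theta(x_{m+1}-_{F}x_{m})|\leq\epsilon_{m}$. By \eqref{eq:distance} we can successively translate the points $x_{m+1}$ by elements of $L$ to arrange that $|x_{m+1}-x_{m}|\leq\epsilon_{m}$. This does not change the values $\Theta(x_{m})$. The sequence now converges in $\fm_{C}$, and $\Theta$ sends its limit to $y$.
\end{proof}

\begin{Remark}
Let $r=1$, and suppose that $q$ has infinite order. Then $L/\Z q\cong\Zp/\Z$ is uniquely $p$-divisible, so $F(C)/\Z q\to G(C)$ is a bijection on $p$-power torsion. Thus the group $\Tate(F)[p^{\infty}](C)$ of \cite[\S5.1]{AM} is the $p$-power torsion subgroup of $G(C)$.
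\end{Remark}

\subsection{Periodic functions}\label{sec:periodic}

For $a\in\Lambda$ let $\tau_{a}$ be the automorphism $x\mapsto x+_{F}[a]q$ of $B\{x\}$. It preserves $\ord$. Call $f$ \emph{periodic} if it is fixed by every $\tau_{a}$.

\begin{Theorem}\label{th:periodic}
Suppose that $E=k$ is a field and that $F$ has finite height $n>r$. Then $u\mapsto\Theta$ is an order-preserving isomorphism from $B\{u\}$ onto the ring of periodic elements of $B\{x\}$.
\end{Theorem}

In other words the perfection of $G$ is the categorical quotient of the perfection of $F$ by the discrete group $\Lambda$, among perfect affine formal schemes over $B$. No localization of $B$ is needed. We begin with two lemmas, under the hypotheses of the theorem. Note that $\ord$ is now a valuation. Put
\[
 \vartheta=\prod_{a\in\Fp^{r}}(x+a_{1}q_{1}+\dots+a_{r}q_{r})^{1/p^{r}}.
\]

\begin{Lemma}\label{le:initial}
For $h\in B\{u\}$ we have $\ini(h(\Theta))=(\ini h)(q,\vartheta)$, so $\ord h(\Theta)=\ord h$. If $f\neq0$ is periodic, then $\ini f=h(q,\vartheta)$ for some homogeneous $h\in B\{u\}$.
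\end{Lemma}

\begin{proof}
For $m\geq1$ the initial form of $P_{m}^{1/p^{rm}}$ is $\vartheta$, so $\ini\Theta=\vartheta$. This has degree one and is algebraically independent of the $q_{i}$, which proves the first claim.

If $f$ is periodic, then $\ini f$ is invariant under the substitutions $x\mapsto x+\sum a_{i}q_{i}$. After raising it to a power of $p$ we may suppose that it is a polynomial. An invariant polynomial of degree less than $p^{r}$ in $x$ takes the same value at $p^{r}$ distinct points, and so is constant in $x$. Repeated division by the monic invariant polynomial $\vartheta^{p^{r}}$ finishes the proof.
\end{proof}

\begin{Lemma}\label{le:trace}
Let $f$ be periodic and let $N\geq1$. There are $\delta,g\in B\{u\}$ with
\[
 \ord\delta\leq1,\qquad \ord\bigl(\delta(\Theta)f-g(\Theta)\bigr)\geq N+1.
\]
\end{Lemma}

\begin{proof}
Let $\Theta_{m}$ and $G_{m}$ be obtained from $\Theta$ and $G$ by substituting $[p^{m}]q$ for $q$. By \eqref{eq:near}, $\ord(\Theta_{m}-x)\geq p^{nm-r}$. Choose $f_{0}\in B[x^{1/p^{M}}]$ with $\ord(f-f_{0})\geq N+1$. Then fix $m$ so large that $f_{1}=f_{0}(\Theta_{m})$ also satisfies $\ord(f-f_{1})\geq N+1$. Put $D=p^{rm}$.

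Let $t_{a}=\Theta_{m}([a]q)\in B$. By Theorem \ref{th:RR}, $a\mapsto t_{a}$ is a homomorphism from $\Lambda/p^{m}\Lambda$ to the points of $G_{m}$, and
\[
 \tau_{a}\Theta_{m}=\Theta_{m}+_{G_{m}}t_{a},\qquad
 \Theta^{D}=\pi(\Theta_{m}),\quad\text{where }\pi(z)=\prod_{a\in S_{m}}(z+_{G_{m}}t_{a}).
\]
This homomorphism is injective. Indeed, suppose $a\in p^{s}\Lambda\setminus p^{s+1}\Lambda$ with $s<m$. Every factor $[a+p^{m}b]q$ in the products defining $t_{a}$ has order $p^{ns}$, so $\ord t_{a}=p^{ns}$.

The series $\pi$ is congruent to $z^{D}$ modulo elements of $B$ of order at least one. By Weierstrass division, the domain $B\psb{z}$ is free of rank $D$ over $B\psb{\pi}$. The $D$ distinct automorphisms $z\mapsto z+_{G_{m}}t_{a}$ fix $B\psb{\pi}$. So the extension of fraction fields is Galois, and the sum of these automorphisms is its trace. This sum therefore maps $B\psb{z}$ into $B\psb{\pi}$, and it sends some $w_{0}\in B\psb{z}$ to a nonzero element $\delta_{0}(\pi)$.

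The operator $\Sigma=\sum_{a\in S_{m}}\tau_{a}$ commutes with $p$th roots. Hence it carries every $p$-power root of an element of $B\psb{\Theta_{m}}$ into the image of $B\{u\}$. Choose $j$ so large that $\delta(u)=\delta_{0}(u^{D})^{1/p^{j}}$ has order at most $1$, and put $w=w_{0}(\Theta_{m})^{1/p^{j}}$. Then $\Sigma w=\delta(\Theta)$, and $\Sigma(wf_{1})=g(\Theta)$ for some $g$. Since $f$ is periodic,
\[
 \delta(\Theta)f-g(\Theta)=\Sigma\bigl(w(f-f_{1})\bigr),
\]
and this has order at least $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periodic}]
By Lemma \ref{le:initial} the substitution preserves order, so its image is closed. The image consists of periodic elements. It remains to approximate a periodic $f$ by elements of the image, to any given order $N\geq 1$.

Take $\delta$ and $g$ as in Lemma \ref{le:trace}. After discarding terms of degree at least $N+1$, we may suppose that both lie in
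\[
 Q=k_{\perf}[q^{1/p^{M}},u^{1/p^{M}}]
\]
for some $M$. Suppose that $\ord f<N$, and write $\ini f=h(q,\vartheta)$ as in Lemma \ref{le:initial}. Since $\ord(\delta(\Theta)f)<N+1$, we have $(\ini\delta)h=\ini g$. The perfection of $Q$ is free over $Q$ on a basis of monomials which includes $1$, so this equation forces $h\in Q$. In particular $\ord f\in p^{-M}\Z$.

Replace $(f,g)$ by $(f-h(\Theta),\,g-\delta h)$. The new $f$ is periodic and has larger order. The new $g$ lies in $Q$, and $\delta(\Theta)f-g(\Theta)$ is unchanged. We can thus repeat the step with the same $M$. After finitely many steps, $\ord f\geq N$.
\end{proof}

\subsection{A universal property}

For the rest of the paper $E=\Fp$, and $F$ is the Honda law of height $n>r$, so that $[p](x)=x^{p^{n}}$. This is the group law of Morava $K$-theory. Every series $f\in B\{x\}$ now satisfies $f(q,x)^{p}=f(q^{p},x^{p})$.

A lift $H$ of $F$ is \emph{norm-coherent} if $[p]_{H}(x)$ is the norm of $x+_{H}t$ along the finite flat scheme $[p]_{H}(t)=0$. This condition is preserved by base change. When $[p]_{H}(t)$ is a unit multiple of $\prod_{i=1}^{p^{n}}(t-h_{i})$, it says that
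\[
 [p]_{H}(x)=\prod_{i}(x+_{H}h_{i}).
\]
Ando \cite{Ando} (see also \cite{Zhu}) proved that the universal deformation \cite{LT} of $F$ has a norm-coherent group law $U$ lifting $F$. It is defined over $E_{n}=\Zp\psb{v_{1},\dots,v_{n-1}}$, where $v_{i}$ is the coefficient of $x^{p^{i}}$ in $[p]_{U}(x)$. We call $p^{X}_{U}(1)$ \emph{Ando's genus}, and we put $I_{j}=(p,v_{1},\dots,v_{j-1})$.

\begin{Theorem}\label{th:universal}
\textup{(1)} There is a unique continuous homomorphism $s\colon E_{n}\to B$ with $s^{*}U=G$. Its kernel is $I_{n-r}$.

\textup{(2)} Let $C$ be a valued field of characteristic $p$. Write $s_{q}$ and $G_{q}$ for the specializations of $s$ and $G$ at $q\in\fm_{C}^{r}$, and put
\[
 \alpha_{q}(a/p^{m})=\Theta([a]q^{1/p^{nm}};q)\qquad(a\in\Lambda).
\]
Then $q\mapsto(s_{q},\alpha_{q})$ is a bijection from the set of $\Zp$-independent $r$-tuples in $F(C)$ to the set of pairs $(\sigma,\alpha)$, where $\sigma\colon E_{n}\to\cO_{C}$ is a continuous homomorphism and
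\[
 \alpha\colon(\Qp/\Zp)^{r}\xrightarrow{\ \cong\ }(\sigma^{*}U)(C)[p^{\infty}].
\]
\end{Theorem}

\begin{Corollary}
The $K(n)$-genus of $\cL^{r}X$ is the image under $s$ of Ando's genus of $X$. Two manifolds have the same $r$-fold loop space genus if and only if their Ando genera agree modulo $I_{n-r}$. \qed
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{th:universal}]
\emph{Construction of $s$.} Put $q'=q^{1/p^{n}}$, so that $[p]q'=q$, and let $t_{a}=\Theta([a]q';q)$ for $a\in\Lambda/p\Lambda$. By \eqref{eq:hom} and \eqref{eq:dist},
\[
 [p]_{G}(\Theta(x;q))=\Theta(x^{p^{n}};q)=\Theta(x;q')^{p^{n}}
 =\prod_{a}\bigl(\Theta(x;q)+_{G}t_{a}\bigr)^{p^{n-r}}.
\]
Substitution of $\Theta$ is injective, so
\begin{equation}\label{eq:pseries}
 [p]_{G}(u)=\prod_{a\in\Lambda/p\Lambda}(u+_{G}t_{a})^{p^{n-r}}.
\end{equation}
The $t_{a}$ form a group, so $G$ is norm-coherent. Define $s$ by sending $v_{i}$ to the coefficient of $u^{p^{i}}$ in \eqref{eq:pseries}. These coefficients have positive order by \eqref{eq:near}, and no other choice is possible. Clearly $s$ kills $I_{n-r}$.

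To see that $s^{*}U=G$, work modulo elements of order at least $N$. By \eqref{eq:error}, the $t_{a}$ and all the coefficients of $G$ lie in one Artin local ring $T=\Fp[q^{1/p^{M}}]/(\ord\geq N)$. Let $\fm$ be its maximal ideal. By \cite{LT} there are a local homomorphism $s'\colon E_{n}\to T$ and an isomorphism $\epsilon\colon G\to s'^{*}U$ over $T$, with $\epsilon(x)=xw(x)$ and $w\equiv1\bmod\fm$.

We recall Ando's argument that $w=1$. Let $h_{1},\dots,h_{p^{n}}$ be the $t_{a}$, each repeated $p^{n-r}$ times. Both laws are norm-coherent, so $\epsilon([p]_{G}(x))=\prod_{i}\epsilon(x+_{G}h_{i})$. Cancelling the non-zero-divisor $[p]_{G}(x)$ gives
\[
 w([p]_{G}(x))=\prod_{i}w(x+_{G}h_{i}).
\]
Suppose $w\equiv1\bmod\fm^{j}$ with $j\geq1$. Modulo $\fm^{j+1}$, the left side is $w(x^{p^{n}})$ and the right side is $w(x)^{p^{n}}\equiv1$. So $w\equiv1\bmod\fm^{j+1}$, and by induction $w=1$. Thus $G=s'^{*}U$ over $T$, and $s'$ is the reduction of $s$. Since $N$ was arbitrary, $s^{*}U=G$.

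\emph{The map in \textup{(2)} is well defined and injective.} The group $F(C)$ is a $\Qp$-vector space, in which division by $p$ is $x\mapsto x^{1/p^{n}}$. If $q$ is independent, Theorem \ref{th:points} identifies the torsion of $G_{q}(C)$ with $\Qp L/L$, so $\alpha_{q}$ is an isomorphism. By \eqref{eq:near},
\[
 \bigl|\alpha_{q}(e_{i}/p^{m})-q_{i}^{1/p^{nm}}\bigr|\leq\|q\|^{1/p^{r}}.
\]
Hence $q_{i}=\lim_{m}\alpha_{q}(e_{i}/p^{m})^{p^{nm}}$, and $q$ is determined by $\alpha_{q}$.

\emph{The map in \textup{(2)} is onto.} Given $(\sigma,\alpha)$, let $H=\sigma^{*}U$. Choose $0\neq\varpi\in\fm_{C}$ with $H\equiv F\bmod\varpi$. Then $\alpha(e_{i}/p^{m+1})^{p^{n}}\equiv\alpha(e_{i}/p^{m})\bmod\varpi$. So the limits $q_{i}=\lim_{m}\alpha(e_{i}/p^{m})^{p^{nm}}$ exist in $\fm_{C}$, and
\begin{equation}\label{eq:alpha}
 \alpha(a/p^{m})\equiv[a]q^{1/p^{nm}}\pmod\varpi .
\end{equation}
The series $[p]_{H}$ has Weierstrass degree $p^{n}$. It has $p^{r}$ distinct zeros, which by translation all have multiplicity $p^{n-r}$. Norm-coherence gives the case $m=1$ of
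\begin{equation}\label{eq:pm}
 [p^{m}]_{H}(x)=\prod_{a\in S_{m}}\bigl(x+_{H}\alpha(a/p^{m})\bigr)^{p^{(n-r)m}},
\end{equation}
and the general case follows by composition. In particular $[p^{m}]_{H}$ turns congruences modulo $\varpi$ into congruences modulo $\varpi^{p^{(n-r)m}}$.

For $x\in\fm_{C}$, \eqref{eq:alpha} gives $x^{1/p^{nm}}+_{H}\alpha(a/p^{m})\equiv(x+_{F}[a]q)^{1/p^{nm}}\bmod\varpi$. By \eqref{eq:pm},
\[
 [p^{m}]_{H}(x^{1/p^{nm}})\equiv P_{m}(x;q)^{1/p^{rm}}\pmod{\varpi^{p^{(n-r)m}}},
\]
and therefore
\begin{equation}\label{eq:limit}
 \Theta(x;q)=\lim_{m}\,[p^{m}]_{H}(x^{1/p^{nm}}).
\end{equation}
We also have $(x+_{F}y)^{1/p^{nm}}\equiv x^{1/p^{nm}}+_{H}y^{1/p^{nm}}\bmod\varpi$. So \eqref{eq:limit} shows that $\Theta$ is a homomorphism $F(C)\to H(C)$. By Theorem \ref{th:points} it is also a homomorphism onto $G_{q}(C)$. Thus $H$ and $G_{q}$ agree on $\fm_{C}\times\fm_{C}$. They are therefore the same series, and $\sigma=s_{q}$.

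By \eqref{eq:alpha} and \eqref{eq:limit},
\[
 \Theta([a]q^{1/p^{nj}};q)=\lim_{m}\,[p^{m}]_{H}\bigl(\alpha(a/p^{m+j})\bigr)=\alpha(a/p^{j}),
\]
first for $a\in\Lambda$, and then by continuity for $a\in\Zp^{r}$. If $[a]q=0$, it follows that $\alpha(a/p^{j})=0$ for all $j$, so $a=0$. Hence $q$ is independent, and $\alpha=\alpha_{q}$.

\emph{The kernel of $s$.} Let $y_{n-r},\dots,y_{n-1}$ be indeterminates, and let $C$ be a valued field containing $\Fp(y)\lsb{t}$. Define $\sigma$ by killing $I_{n-r}$ and sending $v_{i}$ to $ty_{i}$ for $i\geq n-r$. Its kernel is $I_{n-r}$. The $p$-series of $H=\sigma^{*}U$ vanishes to order exactly $p^{n-r}$ at the origin, so $H(C)[p]$ has order $p^{r}$. As $H(C)$ is $p$-divisible, its $p$-power torsion is isomorphic to $(\Qp/\Zp)^{r}$. By (2), $\sigma$ factors through $s$. Hence $\ker s\subset I_{n-r}$.
\end{proof}

\begin{Example}\label{ex:cp}
Let $r=1$. By \eqref{eq:near}, $t_{a}=aq^{1/p^{n}}+\cdots$ for $0<a<p$, where the dots denote terms of higher order. Then \eqref{eq:pseries} and Wilson's theorem give
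\[
 s(v_{n-1})=-q^{(p-1)/p}+\cdots .
\]
Modulo $p$, the coefficient of $x^{p}$ in the universal $p$-series is $[\CP^{p-1}]$. So the $K(2)$-genus of $\CP^{p-1}$ is zero, while the $K(2)$-genus of its free loop space is $-q^{(p-1)/p}+\cdots$.
\end{Example}

\section{Lifts to characteristic zero}

Let $K$ be a valued field extending $\Qp$. Let $H$ be a group law over $\cO_{K}$ which is congruent to the Honda law $F$ modulo some $\varpi\in\fm_{K}$. For example, $H$ may come from Morava $E$-theory, with any coordinate lifting $F$, by a continuous map $E_{n}\to\cO_{K}$. Choose an injective homomorphism
\[
 \lambda\colon(\Qp/\Zp)^{r}\to H(K),
\]
and let $\lambda_{m}$ be the tuple with entries $\lambda(e_{i}/p^{m})$. For an almost complex manifold $X$ of complex dimension $d$, the truncated fixed-point formula
\[
 W_{m}(X)=p^{X}_{H}\Bigl[\,\prod_{j=1}^{d}\ \prod_{0\neq a\in\Lambda/p^{m}\Lambda}\frac{1}{x_{j}+_{H}\lambda(a/p^{m})}\Bigr]\in K
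\]
makes sense as it stands.

Enlarge $|\varpi|<1$ so that $\varpi$ divides $p$ and the entries of $\lambda_{1}$. We recall the following from \cite[\S3]{Scholze}. The limit of $\cO_{K}/\varpi$ along Frobenius is the ring of integers of a valued field $K^{\flat}$ of characteristic $p$. Let $\pr\colon\cO_{K^{\flat}}\to\cO_{K}/\varpi$ be the projection. If $y\in\cO_{K^{\flat}}$, and $\tilde y_{j}\in\cO_{K}$ is any lift of $\pr(y^{1/p^{j}})$, then $\tilde y_{j}^{\,p^{j}}$ converges to an element $y^{\sharp}$ which depends only on $y$.

Since $\lambda_{m+1}^{p^{n}}\equiv\lambda_{m}\bmod\varpi$, there is a unique tuple $\lambda^{\flat}\in\fm_{K^{\flat}}^{r}$ with $\pr\bigl((\lambda^{\flat})^{1/p^{nm}}\bigr)=\lambda_{m}$ for all $m$.

\begin{Theorem}\label{th:char0}
If $r<n$, then $W_{m}(X)\in\cO_{K}$, and
\[
 \lim_{m\to\infty}W_{m}(X)^{p^{(n-r)m}}=y^{\sharp},
\]
where $y\in\cO_{K^{\flat}}$ is the value at $q=\lambda^{\flat}$ of the genus $\phi(X)=p^{X}_{G}(1)$.
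\end{Theorem}

\begin{proof}
Let $m\geq1$. For $a\notin p\Lambda$, the point $\lambda(a/p)$ is a nonzero root of $[p]_{H}$, and hence a root of $\langle p\rangle_{H}$. So the substitution $q=\lambda_{m}$ kills the ideal $J'_{m}$ of the law $H$. By \eqref{eq:truncated}, $W_{m}(X)$ is the value at $\lambda_{m}$ of the lattice genus for $H$, and so lies in $\cO_{K}$.

The lattice genera for $H$ and for $F$ come from a single series with coefficients in $MU_{*}$. Putting $z=(\lambda^{\flat})^{1/p^{nm}}$, we therefore have
\[
 W_{m}(X)\equiv\pr\bigl(g_{m}(X)(z)\bigr)\pmod\varpi,
\]
where $g_{m}$ is the lattice genus for $F$. By \eqref{eq:error} and \eqref{eq:eval},
\[
 \bigl|g_{m}(X)(z)-\phi(X)(z)^{p^{rm}}\bigr|\leq\|z\|^{p^{nm-r}}=\|\lambda^{\flat}\|^{1/p^{r}}\leq\|\lambda^{\flat}\|^{1/p^{n}}.
\]
The entries of $(\lambda^{\flat})^{1/p^{n}}$ lie in the ideal $\ker(\pr)$, because $\varpi$ divides the entries of $\lambda_{1}$. So this difference lies in $\ker(\pr)$ too. Finally $\phi(X)(z)^{p^{rm}}=y^{1/p^{(n-r)m}}$, since $\phi(X)$ has coefficients in $\Fp$. Thus $W_{m}(X)$ is a lift of $\pr(y^{1/p^{(n-r)m}})$, and the theorem follows from the definition of $y^{\sharp}$.
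\end{proof}

By Example \ref{ex:cp} the limit need not be trivial. For $n=2$, $r=1$ and $X=\CP^{p-1}$, its absolute value is $|\lambda^{\flat}|^{(p-1)/p}$.

\section{Concluding remarks}

The law $G$ behaves in one respect like the Tate curve. It reduces to $F$ at $q=0$, and for $r=1$ it acquires \'etale torsion $\Qp/\Zp$ where $q\neq0$. However, by \eqref{eq:pseries} the total height of $G$ remains $n$, while its connected part has generic height $n-r$. This drop agrees with the behavior of Tate cohomology studied in \cite{AMS}. In contrast, $\Tate(F)[p^{\infty}]$ has height $n+1$ and connected part of height $n$. There is no conflict, since the two models are compared on perfect rings, where connected torsion has no points. The correspondence we obtain relates $K(n)$ on the loop space to a genus which interpolates between the heights $n$ and $n-1$. We do not obtain a formal group of height $n+1$.

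Two features of the construction should be kept in mind. First, the series $\Theta$ involves fractional powers of $x$, so it cannot be evaluated on the nilpotent Chern roots of a manifold. What converges is the genus, and we have not constructed a Thom class for the normal bundle of the constant loops. Second, for the genus we truncate with $q$ a point of order $p^{m}$, so that \eqref{eq:truncated} is the genus of a closed manifold. We make no claim about the genera obtained by cutting off \eqref{eq:formal} with $q$ a free variable.

\begin{thebibliography}{99}

\bibitem{Adams} D. Adams, \emph{The Long Dark Tea-Time of the Soul}, Heinemann, 1988.

\bibitem{Ando} M. Ando, Isogenies of formal group laws and power operations in the cohomology theories $E_{n}$, \emph{Duke Math. J.} 79 (1995), 423--485.

\bibitem{AHS} M. Ando, M. J. Hopkins and N. P. Strickland, The sigma orientation is an $H_{\infty}$ map, \emph{Amer. J. Math.} 126 (2004), 247--334.

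\bibitem{AM} M. Ando and J. Morava, A renormalized Riemann-Roch formula and the Thom isomorphism for the free loop space, \emph{Contemp. Math.} 279 (2001), 11--36; arXiv:math/0101121.

\bibitem{AMS} M. Ando, J. Morava and H. Sadofsky, Completions of $\Z/(p)$-Tate cohomology of periodic spectra, \emph{Geom. Topol.} 2 (1998), 145--174.

\bibitem{Atiyah} M. F. Atiyah, Circular symmetry and stationary-phase approximation, \emph{Ast\'erisque} 131 (1985), 43--59.

\bibitem{BMRSSWZ} T. Barthel, L. Mann, R. Ray, T. M. Schlank, A. Senger, J. Weinstein and X. Zhou, On the chromatic splitting conjecture in coheight 1, arXiv:2611.27879.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_{\infty}$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{tomDieck} T. tom Dieck, Steenrod-Operationen in Kobordismen-Theorien, \emph{Math. Z.} 107 (1968), 380--401.

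\bibitem{Hahn} J. Hahn, On the Bousfield classes of $H_{\infty}$-ring spectra, arXiv:1612.04386.

\bibitem{KM} N. Kitchloo and J. Morava, Thom prospectra for loopgroup representations, in \emph{Elliptic cohomology}, LMS Lecture Notes 342, Cambridge, 2007, 214--238.

\bibitem{Landweber} P. S. Landweber, Coherence, flatness and cobordism of classifying spaces, in \emph{Proc. Advanced Study Institute on Algebraic Topology}, Aarhus, 1970, 256--269.

\bibitem{Li} C. Li, Level structures and cyclic power operations on the homology of $\mathbb{E}_{\infty}$ spaces, arXiv:2607.18670.

\bibitem{Lubin} J. Lubin, Finite subgroups and isogenies of one-parameter formal Lie groups, \emph{Ann. of Math.} 85 (1967), 296--302.

\bibitem{LT} J. Lubin and J. Tate, Formal moduli for one-parameter formal Lie groups, \emph{Bull. Soc. Math. France} 94 (1966), 49--59.

\bibitem{Quillen} D. Quillen, Elementary proofs of some results of cobordism theory using Steenrod operations, \emph{Adv. Math.} 7 (1971), 29--56.

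\bibitem{Scholze} P. Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} 116 (2012), 245--313.

\bibitem{SW} P. Scholze and J. Weinstein, Moduli of $p$-divisible groups, \emph{Camb. J. Math.} 1 (2013), 145--237.

\bibitem{Stapleton} N. Stapleton, Transchromatic twisted character maps, arXiv:1304.5194.

\bibitem{Tate} J. Tate, $p$-divisible groups, in \emph{Proc. Conf. Local Fields (Driebergen, 1966)}, Springer, 1967, 158--183.

\bibitem{Witten} E. Witten, The index of the Dirac operator in loop space, in \emph{Elliptic curves and modular forms in algebraic topology}, Lecture Notes in Math. 1326, Springer, 1988, 161--181.

\bibitem{Zhu} Y. Zhu, Norm coherence for descent of level structures on formal deformations, arXiv:1706.03445.

\end{thebibliography}

\end{document}
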